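\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathtools}

\title{Rigid cohomology and the bounded de Rham--Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\bd}{\mathrm{b}}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\newtheorem{coro}[equation]{Corollary}
\newtheorem{deff}[equation]{Definition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem*{thrm*}{Theorem}

\begin{document}

\begin{abstract}
We prove that the de Rham--Witt forms with poles of finite order compute the rigid cohomology of every smooth variety over a perfect field of positive characteristic, with coefficients in any overconvergent $F$-isocrystal. In degree zero, this is the growth condition of Lubkin's bounded Witt vectors. We deduce an analogue of Grothendieck's algebraic de Rham theorem for the complement of an arbitrary divisor.
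\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck showed that the cohomology of a smooth complex variety is computed by the differential forms which have poles of finite order at infinity \cite{Gro}. Essential singularities are not needed. His proof relies on the resolution of singularities.

In characteristic $p$, the cohomology of open varieties was built on the analytic model instead. Monsky and Washnitzer lift a smooth affine variety to characteristic zero and use overconvergent series on the lift \cite{MW}, and so does Berthelot in rigid cohomology \cite{Ber96}. Forms with poles of finite order along a lift of the boundary give the wrong answer in general. For instance, the divisor $x^{2}=0$ of the projective line lifts to $x(x-p)=0$, and the complement of this lift has a class in degree one that the affine line does not have.

Witt vectors provide a lift which involves no choice. In the 1970s, Lubkin proposed to base $p$-adic cohomology on the bounded ones \cite{Lub}. On an affine variety, and giving degree zero to the constants, these are the Witt vectors whose $i$-th coordinate is a polynomial of degree $O(p^{i})$. This is precisely the condition of having a pole of finite order at infinity. Lubkin's work is one of the sources of the de Rham--Witt complex of Deligne and Illusie \cite{Ill}, which carries no growth condition and computes crystalline cohomology.

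Rigid cohomology was reached much later by Davis, Langer and Zink, who allow coordinates of degree $O((i+1)p^{i})$, hence essential singularities \cite{DLZ}. Their comparison theorem for smooth quasi-projective varieties was extended to all smooth varieties by Lawless \cite{Law}. Coefficients were studied by Ertl \cite{Ert} and by Mu\~noz-Bertrand \cite{MB2}.

To our knowledge, the question whether the bounded growth condition gives the right cohomology has remained open. The closest results concern a smooth compactification whose boundary has strict normal crossings. In that case log crystalline cohomology, which is computed by de Rham--Witt forms with logarithmic poles, agrees rationally with rigid cohomology by a theorem of Shiho \cite{Shi}, and poles of higher order have been studied by Ren and R\"ulling \cite{RR}. Such compactifications are not known to exist in general, and most overconvergent $F$-isocrystals do not extend logarithmically to them. Arbitrary boundaries are allowed in \cite{BBE} and \cite{Ber12}, which deal with compact supports. The former computes the part of slope less than one, and the latter uses analytic functions on tubes as coefficients.

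We answer this question positively, for all smooth varieties and with coefficients. The complex that we use, denoted by $W^{\bd}\Omega$, consists of the forms in Illusie's complex which have a pole of finite order along every divisorial valuation. We do not compare it with the complexes of differentials of \cite{Lub}, which predate Illusie's construction.

The method of \cite{DLZ} does not apply to $W^{\bd}\Omega$. It embeds the Monsky--Washnitzer complex in the de Rham--Witt complex, and the image is not bounded. Hensel's lemma is not available either, since $1-p[x]$ has no bounded inverse on the affine line. Our argument uses the Frobenius instead. A form is bounded exactly when the logarithm of the norm of its $\nu$-th Frobenius iterate is $O(p^{\nu})$. Kedlaya's finiteness theorem and the open mapping theorem give primitives whose norms are controlled, and we apply this to all the iterates at once. We use neither resolution of singularities, nor alterations, nor semistable reduction.

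The article is organised as follows. The first section gathers the known facts that we need. In the second one, we attach pseudovaluations to pole orders, and we prove the above characterisation of bounded forms.

This characterisation still makes sense with coefficients in an overconvergent $F$-isocrystal $\M$. In the third section, we use it to define a complex of sheaves $W^{\bd}\Omega(\M)$, equal to $W^{\bd}\Omega\otimes\Q$ when $\M$ is trivial, and we show that its terms are acyclic on affine varieties.

The next two sections deal with the affine space. In the fourth one, we compute the cohomology of a larger complex, in which the pole order may grow linearly with the power of $p$. For this we view the de Rham--Witt complex as a module over its integral part and control products with pseudovaluations, as Mu\~noz-Bertrand does for the overconvergent complex \cite{MB1}. The fifth section contains the Frobenius argument.

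In the last section, we pass to arbitrary smooth varieties through finite \'etale covers of the affine space, and we obtain theorem \ref{main} and proposition \ref{integral}.

\begin{thrm*}
Let $X$ be a smooth variety over a perfect field of characteristic $p$, and let $\M$ be an overconvergent $F$-isocrystal on $X$. There is a functorial isomorphism, compatible with the Frobenius:
\[
H^{*}_{\rig}(X,\M)\cong H^{*}(X,W^{\bd}\Omega(\M)).
\]
When $X$ is affine, the right-hand side is the cohomology of the complex of global sections. Moreover, $W^{\bd}\Omega_{X}/p^{s}$ computes crystalline cohomology modulo $p^{s}$.
\end{thrm*}

As an application, we get corollary \ref{divisor}, whose statement involves no growth condition at all. For an effective divisor $D$ with local equation $f$, we write $W\Omega(*D)$ for the localisation of the de Rham--Witt complex at the Teichm\"uller lift $[f]$.

\begin{thrm*}
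Let $Y$ be a smooth projective variety over a perfect field of characteristic $p$, and let $D$ be an effective divisor on $Y$, with arbitrary singularities. Then:
\[
H^{*}_{\rig}(Y\smallsetminus D)\cong H^{*}(Y,W\Omega_{Y}(*D))\otimes\Q.
\]
\end{thrm*}

\section*{Notations}

We fix a perfect field $k$ of characteristic $p>0$, and we put $W\coloneqq W(k)$ and $K\coloneqq W[1/p]$. A variety is a separated $k$-scheme of finite type. For a $W$-module $G$ we write $G_{\Q}\coloneqq G[1/p]$. When $G$ is torsion free, $\operatorname{v}_{p}$ is the $p$-adic order on $G_{\Q}$ defined by $G$. The pseudovaluation of a vector or of a matrix is the minimum of those of its entries.

Overconvergent $F$-isocrystals and rigid cohomology are taken relative to $K$ and to its Frobenius. We refer to \cite{Ber96} and \cite{LS} for their basic properties.

\section{The de Rham--Witt complex of a smooth algebra}

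Everything in this section is known. Let $R$ be a localisation of a smooth $k$-algebra, and let $W\Omega_{R}=\varprojlim_{s}W_{s}\Omega_{R}$ be its de Rham--Witt complex \cite{Ill}. It has no $p$-torsion, and it is $p$-adically separated and complete. The operator $F$ is a morphism of graded rings, and we have:
\[
FV=VF=p,\qquad dF=pFd,\qquad V(xF(y))=V(x)y,\qquad F([a])=[a]^{p}.
\]
In particular $F$ is bijective on $(W\Omega_{R})_{\Q}$, and $V(W(R))^{2}\subset pW(R)$.

On a smooth variety $X$, the sheaves $W_{s}\Omega_{X}$ are quasi-coherent over $W_{s}\mathcal{O}_{X}$. Multiplication by $p$ induces an injection $W_{s}\Omega_{X}\to W_{s+1}\Omega_{X}$ \cite[I. 3.4]{Ill}. Denote by $B_{s}^{q}\subset Z_{s}^{q}\subset F^{s}_{*}\Omega^{q}_{X}$ the iterated boundaries and cycles. There are exact sequences of $W_{s+1}\mathcal{O}_{X}$-modules, whose outer terms are locally free $\mathcal{O}_{X}$-modules:
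\begin{gather}
0\to F^{s}_{*}\Omega^{q}_{X}/B^{q}_{s}\to\operatorname{Ker}(W_{s+1}\Omega^{q}_{X}\to W_{s}\Omega^{q}_{X})\to F^{s}_{*}\Omega^{q-1}_{X}/Z^{q-1}_{s}\to0,\label{grfil}\\
0\to B^{q+1}_{s}\to W_{s+1}\Omega^{q}_{X}/p\to Z^{q}_{s}\to0.\label{grp}
\end{gather}
They are due to Illusie \cite[I. 3.9]{Ill} and Ekedahl \cite{Eke}. Both are stated in this form in \cite[theorem 7]{RR}, with an empty divisor.

\begin{prop}\label{purity}
Let $X$ be a smooth variety and let $s,j\geqslant1$. A section of $W_{s}\Omega_{X}/p^{j}$ over a dense open subset has at most one extension to $X$. It has one as soon as it extends at every point of codimension one. The same holds for $W\Omega_{X}$.
\end{prop}

\begin{proof}
The graded pieces of the $p$-adic filtration of $W_{s}\Omega_{X}/p^{j}$ are of the form $W_{s-i}\Omega_{X}/p$. By \eqref{grp}, our sheaf is thus an iterated extension of vector bundles, so its local cohomology along a closed subset of codimension $c$ vanishes in degrees less than $c$. For the last statement, take $j=s$ and pass to the limit.
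\end{proof}

\begin{prop}\label{etale}
Let $R\to R'$ be a finite \'etale morphism of smooth $k$-algebras, and assume that $R'$ has a basis $(s_{j})$ over $R$. Then $W\Omega_{R'}=\bigoplus_{j}[s_{j}]W\Omega_{R}$.
\end{prop}

\begin{proof}
The algebra $W_{s}(R')$ is the \'etale lift of $R'$ over $W_{s}(R)$, so the $[s_{j}]$ form a basis of it. Moreover, $W_{s}\Omega_{R'}=W_{s}(R')\otimes_{W_{s}(R)}W_{s}\Omega_{R}$. See \cite[0. 1.5.8 and I. 1.14]{Ill}.
\end{proof}

\begin{prop}\label{trace}
Let $g\colon Y\to Z$ be a finite surjective morphism of degree $\delta$ between smooth connected varieties. For each $s$, there is a morphism of abelian sheaves $g_{*}W_{s}\Omega_{Y}\to W_{s}\Omega_{Z}$ whose composite with $g^{*}$ is the multiplication by $\delta$.
\end{prop}

\begin{proof}
This is the trace of Gros \cite[II]{Gros}. See also \cite[proposition 2.3.4]{CR}.
\end{proof}

Let $P\coloneqq k[x_{1},\ldots,x_{n}]$, and let $P_{J}\coloneqq P[x_{j}^{-1}\mid j\in J]$ for $J\subset\{1,\ldots,n\}$.

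\begin{deff}
A \textbf{weight} of $P_{J}$ is an element $a\in\Z[1/p]^{n}$ such that $a_{i}\geqslant0$ for $i\notin J$. We put $\lvert a\rvert\coloneqq\sum_{i}a_{i}$, and $u(a)$ is the least $u\in\N$ such that $p^{u}a\in\Z^{n}$.
\end{deff}

Let $E_{a}$ be the $W$-module of the formal expressions $\omega=x^{a}\sum_{I}c_{I}\,d\log x_{I}$, where $I$ runs through the subsets of $J\cup\{i\mid a_{i}\neq0\}$, such that both $\omega$ and $d\omega$ have their coefficients in $W$.

\begin{thrm}\label{weights}
We have:
\[
W_{s}\Omega_{P_{J}}=\bigoplus_{u(a)<s}E_{a}/p^{s-u(a)}E_{a}.
\]
Hence $W\Omega_{P_{J}}$ is the set of the series $\sum_{a}\omega_{a}$, with $\omega_{a}\in E_{a}$, such that $u(a)+\operatorname{v}_{p}(\omega_{a})$ tends to infinity. Here $x_{i}$ stands for $[x_{i}]$. This description is compatible with $d$, with products and with monomial substitutions. Moreover, $F(E_{a})\subset E_{pa}$ and $V(E_{a})\subset E_{a/p}$.
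\end{thrm}

\begin{proof}
This is Deligne's description by integral forms \cite[I. 2]{Ill}, combined with the base change from $\mathbb{F}_{p}$ to $k$ \cite[I. 1.9]{Ill}.
\end{proof}

\section{Pole orders and pseudovaluations}

We now measure the poles of a de Rham--Witt form, and we show that the Frobenius detects those of finite order.

\begin{deff}
A \textbf{divisorial field} is the function field $L$ of a smooth connected variety, endowed with the local ring $O$ of a point of codimension one.
\end{deff}

In this section, $A$ denotes either $W\Omega_{L}$ for a divisorial field $L$, or $W\Omega_{P}$. Let $m\geqslant0$ be a real number. In the first case, we put $N_{m}\coloneqq[t]^{-\lfloor m\rfloor}W\Omega_{O}$, where $t$ is a uniformiser. In the second case, $N_{m}$ is the set of the forms all of whose weights satisfy $\lvert a\rvert\leqslant m$. In both cases, we put $N_{m}\coloneqq0$ for $m<0$.

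\begin{lemm}\label{filtration}
Each $N_{m}$ is $p$-adically closed in $A$, and $A/N_{m}$ has no $p$-torsion. Furthermore, for $m,m'\geqslant0$ and $\nu\in\N$:
\[
N_{m}N_{m'}\subset N_{m+m'},\quad d(N_{m})\subset N_{m+1},\quad F(N_{m})\subset N_{pm},\quad V^{\nu}(N_{m})\subset N_{1+m/p^{\nu}}.
\]
\end{lemm}

\begin{proof}
For $P$, this follows from theorem \ref{weights}. For $L$, the subgroup $W\Omega_{O}=\varprojlim_{s}W_{s}\Omega_{O}$ is closed. Assume that $p\omega\in W\Omega_{O}$. The map $W_{s+1}\Omega_{O}/p\to W_{s+1}\Omega_{L}/p$ is injective by proposition \ref{purity}, so $p\omega=p\eta$ in $W_{s+1}\Omega_{L}$ for some $\eta\in W_{s+1}\Omega_{O}$. Then $\omega=\eta$ in $W_{s}\Omega_{L}$, and as $s$ is arbitrary we get $\omega\in W\Omega_{O}$. The four inclusions follow from the Leibniz rule, from $F([t])=[t]^{p}$, and from $V^{\nu}([t]^{-p^{\nu}j}\omega)=[t]^{-j}V^{\nu}(\omega)$.
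\end{proof}

For $r>0$ and $\omega\in A_{\Q}$, let $w_{r}(\omega)$ be the supremum of the real numbers $c$ such that:
\begin{equation}\label{defw}
\forall j\in\Z,\ \omega\in(N_{(j-c)/r})_{\Q}+p^{j+1}A.
\end{equation}

This condition holds if and only if $\omega=\sum_{j}p^{j}\omega_{j}$ with $\omega_{j}\in N_{(j-c)/r}$. Indeed, the difference between the approximations of ranks $j$ and $j-1$ lies in $(N_{(j-c)/r})_{\Q}\cap p^{j}A$, which is $p^{j}N_{(j-c)/r}$. Lemma \ref{filtration} thus shows that $w_{r}$ is a pseudovaluation on the ring $A_{r}\coloneqq\{\omega\mid w_{r}(\omega)>-\infty\}$; that is:
\[
w_{r}(\omega\pm\omega')\geqslant\min\{w_{r}(\omega),w_{r}(\omega')\},\qquad w_{r}(\omega\omega')\geqslant w_{r}(\omega)+w_{r}(\omega').
\]
It also gives, for $r'\leqslant r$:
\begin{gather*}
w_{r}(p\omega)=w_{r}(\omega)+1,\qquad w_{r}(\omega)\leqslant w_{r'}(\omega)\leqslant\operatorname{v}_{p}(\omega),\\
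w_{r}(d\omega)\geqslant w_{r}(\omega)-r,\qquad w_{r/p}(F(\omega))\geqslant w_{r}(\omega),
\end{gather*}
and $w_{r}\geqslant-rm$ on $N_{m}$. Condition \eqref{defw} is $p$-adically closed, so $A_{r}$ is a Banach $K$-algebra. When $A=W\Omega_{P}$, the definition unwinds to:
\begin{equation}\label{gauss}
w_{r}(\omega)=\inf_{a}\{\operatorname{v}_{p}(\omega_{a})-r\lvert a\rvert\}.
\end{equation}

\begin{deff}
The elements of $A^{\lin}\coloneqq\bigcup_{r>0}A_{r}$ are said to have \textbf{linear growth}. A sequence $(\omega_{\nu})_{\nu\in\N}$ of $A_{\Q}$ is \textbf{moderate} if there are $r,c>0$ such that $w_{r}(\omega_{\nu})\geqslant-cp^{\nu}$ for all $\nu\in\N$.
\end{deff}

Linear growth is measured with powers of $p$, whereas the overconvergence of \cite{DLZ} is measured with the canonical filtration. Moderate sequences form an $A^{\lin}$-module, which is stable under $d$ and under the multiplication by $(p^{e\nu})_{\nu}$ for any $e\in\Z$.

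The next lemma is analogous to the description of bounded functions by the growth of their Gauss norms in \cite[chapitre 1]{FF}.

\begin{lemm}\label{frobcriterion}
Let $\omega\in A_{\Q}$. The sequence $(F^{\nu}(\omega))_{\nu}$ is moderate if and only if $\omega\in(N_{m})_{\Q}$ for some $m$.
\end{lemm}

\begin{proof}
We may assume that $\omega\in A$. If $\omega\in N_{m}$, then $w_{r}(F^{\nu}(\omega))\geqslant-rmp^{\nu}$.

Conversely, assume that $w_{r}(F^{\nu}(\omega))>-cp^{\nu}$ for all $\nu$. Taking $j=2\nu$ in \eqref{defw}, we find $F^{\nu}(\omega)\in N_{(2\nu+cp^{\nu})/r}+p^{2\nu+1}A$. Let $m\coloneqq1+(2+c)/r$. Applying $V^{\nu}$ yields $p^{\nu}\omega\in N_{m}+p^{2\nu+1}A$. As $A/N_{m}$ has no $p$-torsion, we get $\omega\in N_{m}+p^{\nu+1}A$. This holds for all $\nu$, and $N_{m}$ is closed.
\end{proof}

We now compare our two situations. Given a morphism of $k$-algebras $P\to L$, we write $\omega_{L}$ for the image of $\omega\in(W\Omega_{P})_{\Q}$.

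\begin{prop}\label{valuative}
Assume that $n\geqslant1$.
\begin{enumerate}
\item For each morphism from $P$ to a divisorial field $L$, there is $e\geqslant1$ such that $N_{m}$ is sent into $N_{e(m+1)}$ for all $m\geqslant0$. Hence $w_{r/e}(\omega_{L})\geqslant w_{r}(\omega)-r$ for all $r$ and $\omega$.
\item Consider a finite extension of $\operatorname{Frac}(P)$ of degree $\delta$. Let $L_{1},\ldots,L_{h}$ be the divisorial fields obtained by endowing it with the valuations above the hyperplane at infinity. Then, for all $r$ and $\omega$:
\[
w_{r}(\omega)\geqslant\min_{i}w_{r}(\omega_{L_{i}})-\operatorname{v}_{p}(\delta).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $P'\coloneqq k[x'_{0},\ldots,x'_{n}]$, and send $x_{i}$ to $x'_{i}/x'_{0}$. If $\omega\in N_{m}$, all the weights of $[x'_{0}]^{\lfloor m\rfloor+1}\omega$ have a positive zeroth coordinate, so this form lies in $W\Omega_{P'}$. Choose an integer $e\geqslant1$ such that all $t^{e}x_{i}$ belong to $O$. Substituting $t^{e}$ for $x'_{0}$ and $t^{e}x_{i}$ for $x'_{i}$ gives (1).

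For (2), we may assume that $\omega\in W\Omega_{P}$. Let $c<\min_{i}w_{r}(\omega_{L_{i}})$. Put $z\coloneqq1/x_{1}$ and $y_{i}\coloneqq x_{i}/x_{1}$, and let $Z\coloneqq\Spec k[z,y_{2}^{\pm1},\ldots,y_{n}^{\pm1}]$. The complement of $z=0$ in $Z$ is the torus of $\A^{n}$, and the exponent of $z$ in $x^{a}$ is $-\lvert a\rvert$. Since $k$ is perfect, the generic point of $z=0$ has an open neighbourhood $Z'$ whose normalisation $Y$ in the given extension is smooth.

Let $j\in\N$. Put $m\coloneqq\lfloor(j-c)/r\rfloor$ if $j\geqslant c$, and let $m$ be any integer otherwise. As $z$ vanishes at each $L_{i}$, condition \eqref{defw} gives:
\[
[z]^{m}\omega_{L_{i}}\in W\Omega_{O_{i}}+p^{j+1}W\Omega_{L_{i}}.
\]
By proposition \ref{purity}, the class of $[z]^{m}\omega$ extends to a section of $W_{s}\Omega_{Y}/p^{j+1}$ for every $s$. By proposition \ref{trace}, the class of $\delta[z]^{m}\omega$ then extends to $Z'$, hence to $Z$. On $Z$, the exponents of $z$ are nonnegative. The module $E_{a}$ of $P$ is saturated in that of the torus, so letting $s$ tend to infinity in theorem \ref{weights} we get $\operatorname{v}_{p}(\delta\omega_{a})>j$ whenever $\lvert a\rvert>m$.

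For $\omega_{a}\neq0$, take $j=\operatorname{v}_{p}(\delta\omega_{a})$. We find $j\geqslant c$ and $\lvert a\rvert\leqslant(j-c)/r$, and we conclude with \eqref{gauss}.
\end{proof}

\section{The bounded de Rham--Witt complex}

In this section, $X$ is a smooth variety. A \textbf{test point} of $X$ is a $k$-morphism $\xi\colon\Spec L\to X$, where $L$ is a divisorial field. It need not be dominant. Measuring poles on such points is customary in the theory of reciprocity sheaves \cite{RS}.

\begin{deff}
A section of $W\Omega_{X}$ over an open subset $U$ is \textbf{bounded} if its pullback to each test point of $U$ lies in some $N_{m}$. These sections form the \textbf{bounded de Rham--Witt complex} $W^{\bd}\Omega_{X}$.
\end{deff}

This is a sheaf of differential graded algebras, which is functorial in $X$ and contains the Teichm\"uller lifts. When $X=\Spec R$, we write $W^{\bd}\Omega_{R}$ for its global sections, and $W^{\bd}(R)$ for their part of degree zero. The latter has the announced description.

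\begin{prop}
Let $R$ be a smooth $k$-algebra with generators $y_{1},\ldots,y_{N}$. A Witt vector $(f_{i})_{i\in\N}\in W(R)$ is bounded if and only if there is $c$ such that each $f_{i}$ is a polynomial of degree at most $cp^{i}$ in the generators.
\end{prop}

\begin{proof}
The condition is sufficient because $[t]^{m}(f_{i})_{i}=(t^{mp^{i}}f_{i})_{i}$. Conversely, let $Y$ be the normalisation of the closure of $\Spec R$ in $\mathbb{P}^{N}$. It has finitely many prime divisors at infinity, so there is $m$ such that $f_{i}\in H^{0}(Y,\mathcal{O}(mp^{i}))$ for all $i$. The module $\bigoplus_{j\geqslant0}H^{0}(Y,\mathcal{O}(j))$ is finitely generated over the homogeneous coordinate ring of $\mathbb{P}^{N}$. Therefore $f_{i}$ is a polynomial of degree at most $mp^{i}+c'$, with $c'$ independent of $i$.
\end{proof}

Let $\M$ be an overconvergent $F$-isocrystal on $X$. We evaluate it on Witt vectors by mapping the functions on a tube to them, as is done in \cite{DLZ} and \cite{Ert}.

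Let $U=\Spec R$ be an affine open subset, and let $y=(y_{1},\ldots,y_{N})$ be a family of generators of $R$. Lift generators of the ideal of relations to $g_{1},\ldots,g_{l}\in W[Y_{1},\ldots,Y_{N}]$. For $\lambda>1$ in $p^{\Q}$, consider the Weierstrass domain $T_{\lambda}$ and the dagger algebra $B_{y}$ given by:
\[
T_{\lambda}\coloneqq\{\lvert Y_{i}\rvert\leqslant\lambda,\ \lvert g_{j}^{2}/p\rvert\leqslant\lambda\},\qquad B_{y}\coloneqq\varinjlim_{\lambda\to1}\mathcal{O}(T_{\lambda}).
\]
This algebra does not depend on the $g_{j}$, and $Y_{i}\mapsto Y_{i}^{p}$ defines a Frobenius lift $\sigma$ on it.

Let $\overline{U}$ be the closure of $U$ in $(\mathbb{P}^{1})^{N}$. Any given polynomial of the ideal $(p,g_{1},\ldots,g_{l})$ has absolute value less than $1$ on $T_{\lambda}$ for $\lambda$ close to $1$. So $T_{\lambda}$ is eventually contained in the tube of $\overline{U}$, and then in any given strict neighbourhood of the tube of $U$. The realisation of $\M$ thus yields a finite projective $B_{y}$-module $M_{y}$, with an integrable connection and a horizontal isomorphism $\sigma^{*}M_{y}\cong M_{y}$. Since the $T_{\lambda}$ are affinoid, restriction gives a morphism:
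\begin{equation}\label{restriction}
R\Gamma_{\rig}(U,\M)\to M_{y}\otimes_{B_{y}}\Omega_{B_{y}},
\end{equation}
where $\Omega_{B_{y}}$ is the complex of continuous differentials.

We have $g_{j}([y])\in V(W(R))$, so $g_{j}([y])^{2}/p\in W^{\bd}(R)$. Therefore $Y_{i}\mapsto[y_{i}]$ extends by continuity to a morphism of differential graded algebras:
\[
\theta\colon\Omega_{B_{y}}\to(W\Omega_{R})_{\Q},
\]
and $\theta\sigma=F\theta$ on $B_{y}$. At a test point, the pseudovaluations $w_{r}$ of the $[y_{i}]$ and of the $g_{j}([y])^{2}/p$ are at least $-rm$ for some $m$. So each series in $\mathcal{O}(T_{\lambda})$ converges in $(W\Omega_{L})_{r}$ for $r$ small enough, and the image of $\theta$ has linear growth at every test point.

We put:
\[
W\Omega(\M)(U)\coloneqq M_{y}\otimes_{B_{y},\theta}(W\Omega_{R})_{\Q}.
\]
This is a complex, whose differential we denote by $\nabla$. The Frobenius of $M_{y}$, tensored with $p^{q}F$ in degree $q$, is an automorphism $\Phi$ of this complex.

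Let $f\colon U'\to U$ be a morphism of smooth affine varieties, and let $y'$ be a family of generators for $U'$ containing $f^{*}(y)$. The projection on the corresponding coordinates is a morphism of frames which commutes with $\sigma$ and $\theta$. It identifies $(f^{*}M)_{y'}$ with $M_{y}\otimes_{B_{y}}B_{y'}$, in a transitive way. Comparing two families through their concatenation, we see that $W\Omega(\M)(U)$ does not depend on $y$, and that it is functorial. We get a complex of sheaves $W\Omega(\M)$ on $X$, since its terms are locally direct summands of finite sums of copies of $(W\Omega^{q}_{X})_{\Q}$.

\begin{deff}
A section $v\in W\Omega(\M)(U)$ has \textbf{linear growth} if, for each linear form $\ell\colon M_{y}\to B_{y}$, the form $\ell(v)$ has linear growth at every test point of $U$. It is \textbf{bounded} if, for each such $\ell$, the sequence $(\ell(\Phi^{\nu}v))_{\nu}$ is moderate at every test point of $U$.
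\end{deff}

It is enough to let $\ell$ run through generators of the dual of $M_{y}$. So these conditions do not depend on $y$, they are local, and they are preserved by pullbacks and by morphisms of $F$-isocrystals. Choose $m_{i}\in M_{y}$ and linear forms $\ell_{i}$ such that $v=\sum_{i}m_{i}\otimes\ell_{i}(v)$ for all $v$. The formula $\nabla v=\sum_{i}\nabla(m_{i})\ell_{i}(v)+m_{i}\otimes d\ell_{i}(v)$ shows that we have defined subcomplexes of sheaves of $W^{\bd}\Omega_{X}$-modules:
\[
W^{\bd}\Omega(\M)\subset W^{\lin}\Omega(\M)\subset W\Omega(\M).
\]
When $\M$ is the unit object, lemma \ref{frobcriterion} gives $W^{\bd}\Omega(\M)=(W^{\bd}\Omega_{X})_{\Q}$. Finally, \eqref{restriction} and $\theta$ induce a functorial morphism, compatible with the Frobenius:
\begin{equation}\label{comparison}
R\Gamma_{\rig}(U,\M)\to W^{\lin}\Omega(\M)(U).
\end{equation}

\begin{prop}\label{acyclic}
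Let $\mathcal{F}$ be a term of $W^{\bd}\Omega(\M)$ or of $W^{\bd}\Omega_{X}$, and let $U=\Spec R$ be an affine open subset. Then $\mathcal{F}(U_{f})=\mathcal{F}(U)[1/[f]]$ for all $f\in R$, and $H^{j}(U,\mathcal{F})=0$ for all $j>0$.
\end{prop}

\begin{proof}
We may assume that $U$ is connected and that $f\neq0$, so that $\mathcal{F}(U)\subset\mathcal{F}(U_{f})$. Let $v\in W^{\bd}\Omega^{q}(\M)(U_{f})$, and let $\ell(v)$ be the column of the $\ell_{i}(v)$. As the Frobenius structure is an isomorphism, there is a matrix $b$ over $W(R)_{\Q}$ such that $F(\ell(v'))=b\,\ell(\Phi v')$ for every section $v'$ of degree $q$. Hence:
\[
F^{\nu}(\ell(v))=F^{\nu-1}(b)\cdots F(b)\,b\,\ell(\Phi^{\nu}v).
\]
Consider the test point given by a component of $f=0$. There, $b$ has entries in $p^{-e}N_{0}$ for some $e$, so the above product of $\nu$ matrices has entries in $p^{-e\nu}N_{0}$. Thus $(F^{\nu}(\ell(v)))_{\nu}$ is moderate, and by lemma \ref{frobcriterion} the $\ell_{i}(v)$ have poles of finite order. By proposition \ref{purity}, the section $[f]^{m}v$ extends to $U$ for $m$ large enough. Then $[f]^{m+1}v$ is bounded on $U$, since it vanishes at the test points which do not factor through $U_{f}$. For $W^{\bd}\Omega_{X}$, the poles have finite order by definition, and we conclude in the same way.

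By Cartan's criterion, it remains to show that if $f_{1},\ldots,f_{n}$ generate the unit ideal of $R$, then the $[f_{i}]$ generate that of $W^{\bd}(R)$. Indeed, the augmented \v{C}ech complex of the $W^{\bd}(R)$-module $\mathcal{F}(U)$ is then exact. In $W(P)$, the element $[x_{1}+\cdots+x_{n}]^{n}$ only has weights with $\lvert a\rvert=n$. Each of them has a coordinate $a_{i}\geqslant1$, so this element can be written $\sum_{i}[x_{i}]z_{i}$ with $z_{i}\in N_{n-1}$. The $z_{i}$ are bounded by proposition \ref{valuative}. We conclude by substituting for the $x_{i}$ multiples of the $f_{i}$ whose sum is $1$.
\end{proof}

\section{Forms of linear growth on the affine space}

In this section and in the next one, $\M$ is an overconvergent $F$-isocrystal on $\A^{n}=\Spec P$ with $n\geqslant1$, and $A\coloneqq W\Omega_{P}$. We use the generators $x_{1},\ldots,x_{n}$, so that $B\coloneqq B_{x}$ is the algebra $K\langle x\rangle^{\dagger}$ of overconvergent series. By \eqref{gauss}, the map $\theta$ identifies $\Omega_{B}$ with the part of $A^{\lin}$ of integral weights.

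Finite projective $B$-modules are free \cite[\S6]{Ked04}. We fix a basis of $M\coloneqq M_{x}$, of cardinality $\rho$, and we put:
\[
C\coloneqq M\otimes_{B}A^{\lin}=(A^{\lin})^{\rho},\qquad C^{\bd}\coloneqq\{v\in C\mid(\Phi^{\nu}v)_{\nu}\text{ is moderate}\}.
\]
By proposition \ref{valuative}, these are the global sections of $W^{\lin}\Omega(\M)$ and of $W^{\bd}\Omega(\M)$. There is a matrix $\Gamma$ over $\Omega^{1}_{B}$ and a matrix $S\in\operatorname{GL}_{\rho}(B)$ such that, in degree $q$:
\[
\nabla v=dv+\Gamma v,\qquad\Phi v=p^{q}SF(v).
\]
We fix $r_{0}>0$ such that $\Gamma$, $S$ and $S^{-1}$ have entries in $A_{r_{0}}$. For $r\leqslant r_{0}$, the Banach space $C_{r}\coloneqq A_{r}^{\rho}$ is a subcomplex of $C$.

Let $\Psi\coloneqq\Phi^{-1}$. Since $F^{-1}=p^{-1}V$ divides the weights by $p$, there is an integer $c_{0}\geqslant\max\{0,-w_{r_{0}}(S)\}$ such that $w_{pr}(\Psi v)\geqslant w_{r}(v)-c_{0}$ for all $r\leqslant r_{0}$ and all $v$. In particular $\Phi$ is an automorphism of $C$, and for $r\leqslant r_{0}$ and $j\in\N$:
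\begin{equation}\label{psi}
w_{r}(\Psi^{j}v)\geqslant w_{r/p^{j}}(v)-c_{0}j\geqslant w_{r}(v)-c_{0}j.
\end{equation}

\begin{prop}\label{linear}
The inclusion $M\otimes_{B}\Omega_{B}\to C$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
For $u\in\N$, let $C^{>u}$ be the part of $C$ with weights satisfying $u(a)>u$. It is the direct sum of the parts $C^{>u,i}$, for $1\leqslant i\leqslant n$, on which $i$ is the least index such that $\operatorname{v}_{p}(a_{i})=-u(a)$. These conditions only depend on $a$ modulo $\Z^{n}$, and $\Gamma$ has integral weights, so we have defined subcomplexes. Since $C=(M\otimes_{B}\Omega_{B})\oplus C^{>0}$, we have to show that $C^{>0}$ is acyclic. But $\Phi$ maps $C^{>u+1}$ isomorphically onto $C^{>u}$, so it is enough to treat $C^{>u,i}$ for one large $u$.

Let $\iota$ be the contraction with $x_{i}\partial/\partial x_{i}$. We have $d\iota+\iota d=a_{i}$ in weight $a$, so the operator $h\coloneqq p^{u(a)}\iota$ preserves $E_{a}$. It thus acts on $C^{>u,i}$ without decreasing any $w_{r}$. For $v$ of weight $a$, we have:
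\begin{equation}\label{homotopy}
(\nabla h+h\nabla)(v)=p^{u(a)}a_{i}v+p^{u(a)}\iota(\Gamma)v.
\end{equation}
As $p^{u(a)}a_{i}\in\Z_{p}^{\times}$, the first term defines a bijective isometry for every $w_{r}$. If $u\geqslant-w_{r_{0}}(\iota(\Gamma))$, the second one increases $w_{r}$ by at least $1$ for all $r\leqslant r_{0}$. So $\nabla h+h\nabla$ is bijective on each $C^{>u,i}\cap C_{r}$. The complex $C^{>u,i}$ has a null-homotopic automorphism, hence it is acyclic.
\end{proof}

The complex $M\otimes_{B}\Omega_{B}$ computes $H^{*}_{\rig}(\A^{n},\M)$. By Kedlaya's theorem \cite[theorem 1.2.1]{Ked06}, the rigid cohomology of an overconvergent $F$-isocrystal is finite-dimensional. So $H^{*}(C)$ is finite-dimensional.

\section{Moderate sequences}

We keep the same notations, and we prove that $C^{\bd}\to C$ is a quasi-isomorphism. Let $\mathcal{S}$ be the complex of the moderate sequences of $C$. By \eqref{psi}, it has an endomorphism:
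\[
\partial\colon(v_{\nu})_{\nu}\mapsto(v_{\nu}-\Psi v_{\nu+1})_{\nu},
\]
and $(v_{\nu})_{\nu}\mapsto v_{0}$ identifies its kernel with $C^{\bd}$.

Our first task is to show that $\partial$ is surjective. This requires a supply of bounded sections. We construct them with the inverse of the Frobenius, which improves convergence as in Dwork's trick.

\begin{lemm}\label{basis}
There are $r_{1}\in\left]0,r_{0}\right]$ and a square matrix $G$ of size $\rho$, with entries of degree zero in $A_{r_{1}}$, such that $w_{r_{1}}(G-1)\geqslant1$ and:
\[
\forall m\in\N,\ w_{r_{1}}(\Phi^{m}G)\geqslant-(c_{0}+1)p^{m},
\]
where $\Phi$ acts on the columns. In particular, $G$ is invertible over $A_{r_{1}}$.
\end{lemm}

\begin{proof}
Choose $\kappa$ such that $\kappa r_{0}/2\geqslant3c_{0}+2$, and put $r_{1}\coloneqq\min\{r_{0}/2,1/(2\kappa)\}$. Let $S_{\nu}$ be the part of $S$ with weights $\lvert a\rvert\leqslant\kappa(\nu+1)$. By \eqref{gauss}, for $r\leqslant r_{1}$ we have:
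\[
w_{r}(S-S_{\nu})\geqslant-c_{0}+\kappa(\nu+1)r_{0}/2\geqslant(2c_{0}+2)(\nu+1).
\]

Define polynomial matrices by $G_{0}\coloneqq1$ and $G_{\nu+1}\coloneqq S_{\nu}F(G_{\nu})$. The degree of $G_{\nu}$ is at most $\kappa\sum_{j=1}^{\nu}jp^{\nu-j}\leqslant2\kappa p^{\nu}$, so its entries lie in $p^{-c_{0}\nu}N_{2\kappa p^{\nu}}$. Put:
\[
D_{\nu}\coloneqq G_{\nu+1}-\Phi G_{\nu}=(S_{\nu}-S)F(G_{\nu}).
\]
For $0\leqslant m\leqslant\nu$ and $j\coloneqq\nu+1-m$, inequality \eqref{psi} gives:
\begin{align*}
w_{r_{1}}(\Psi^{j}D_{\nu})&\geqslant w_{r_{1}/p^{j}}(D_{\nu})-c_{0}j\\
&\geqslant(2c_{0}+2)(\nu+1)-c_{0}\nu-2\kappa r_{1}p^{\nu+1-j}-c_{0}j\\
&\geqslant2(\nu+1)-p^{m}.
\end{align*}
Therefore the following limit exists for $w_{r_{1}}$:
\[
G^{(m)}\coloneqq\lim_{\nu\to\infty}\Psi^{\nu-m}G_{\nu}=G_{m}+\sum_{\nu\geqslant m}\Psi^{\nu+1-m}D_{\nu}.
\]
It satisfies $w_{r_{1}}(G^{(m)})\geqslant-c_{0}m-p^{m}$ and $w_{r_{1}}(G^{(0)}-1)\geqslant1$. By continuity we have $\Psi G^{(m+1)}=G^{(m)}$, so we can take $G\coloneqq G^{(0)}$.
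\end{proof}

\begin{prop}\label{surjective}
The map $\partial\colon\mathcal{S}\to\mathcal{S}$ is surjective.
\end{prop}

\begin{proof}
Let $(z_{j})_{j}\in\mathcal{S}$ be of degree $q$. There are $r\leqslant r_{1}/2$ and $c>0$ such that $w_{2r}(G^{-1}z_{j})\geqslant-cp^{j}$ for all $j$. Write $G^{-1}z_{j}=\alpha_{j}+\beta_{j}$, where $\alpha_{j}$ is the part with weights $\lvert a\rvert\leqslant(c+1)p^{j}/r$. By \eqref{gauss}, we have $w_{r}(\beta_{j})\geqslant p^{j}$. Put:
\[
v_{\nu}\coloneqq\sum_{j\geqslant\nu}\Psi^{j-\nu}(G\beta_{j})-\sum_{j<\nu}\Phi^{\nu-j}(G\alpha_{j}).
\]
By \eqref{psi}, the general term of the first sum has pseudovaluation at least $p^{j}-c_{0}j$. So this sum converges in $C_{r}$, and its pseudovaluation is bounded below independently of $\nu$.

In the second sum, we have $\Phi^{\nu-j}(G\alpha_{j})=p^{q(\nu-j)}\Phi^{\nu-j}(G)F^{\nu-j}(\alpha_{j})$. The vector $F^{\nu-j}(\alpha_{j})$ has $p$-adic order at least $-cp^{j}$, and its weights satisfy $\lvert a\rvert\leqslant(c+1)p^{\nu}/r$. With lemma \ref{basis}, we get:
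\[
w_{r}(\Phi^{\nu-j}(G\alpha_{j}))\geqslant-(c_{0}+1)p^{\nu-j}-cp^{j}-(c+1)p^{\nu}\geqslant-(c_{0}+2c+2)p^{\nu}.
\]
So $(v_{\nu})_{\nu}$ is moderate. Finally, $v_{\nu}-\Psi v_{\nu+1}=G\beta_{\nu}+G\alpha_{\nu}=z_{\nu}$.
\end{proof}

Our second task is to compute the cohomology of $\mathcal{S}$. Fix a norm on the finite-dimensional space $H^{q}(C)$, and denote by $w$ the associated valuation. Let $\mathcal{H}^{q}$ be the space of the sequences $(\xi_{\nu})_{\nu}$ of $H^{q}(C)$ such that $w(\xi_{\nu})\geqslant-cp^{\nu}$ for some $c$ and all $\nu$.

\begin{prop}\label{baire}
Taking cohomology classes termwise induces an isomorphism $H^{q}(\mathcal{S})\cong\mathcal{H}^{q}$.
\end{prop}

\begin{proof}
Choose a space $H$ of cocycles of $C^{q}$ which maps isomorphically onto $H^{q}(C)$. Fix $r\leqslant r_{0}$, and let $Z_{r}$ be the Banach space of the cocycles of $C^{q}_{r}$. For $i\geqslant1$, consider:
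\[
Y_{i}\coloneqq\{(z,\eta,\beta)\in Z_{r}\times H\times C^{q-1}_{r/i}\mid z=\eta+\nabla\beta\}.
\]
This is a closed subspace of a Banach space, because both sides of the equation are continuous with values in $A_{\Q}^{\rho}$ for the $p$-adic topology. The images of the projections $Y_{i}\to Z_{r}$ cover $Z_{r}$. By Baire's theorem one of them is not meagre, and by the open mapping theorem this projection is surjective and open. So there are $r'>0$ and $c$, depending only on $r$, such that each $z\in Z_{r}$ can be written:
\[
z=\eta+\nabla\beta,\qquad w(\eta)\geqslant w_{r}(z)-c,\qquad w_{r'}(\beta)\geqslant w_{r}(z)-c.
\]

The bound on $\eta$ shows that our map takes its values in $\mathcal{H}^{q}$. The bound on $\beta$ shows that it is injective. It is surjective because $H$ is contained in some $C_{r}$, and all the norms on $H$ are equivalent.
\end{proof}

\begin{thrm}\label{affinespace}
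The inclusion $C^{\bd}\to C$ is a quasi-isomorphism.
\end{thrm}

\begin{proof}
Propositions \ref{surjective} and \ref{baire} give a long exact sequence:
\[
\cdots\to\mathcal{H}^{q-1}\xrightarrow{\partial}\mathcal{H}^{q-1}\to H^{q}(C^{\bd})\to\mathcal{H}^{q}\xrightarrow{\partial}\mathcal{H}^{q}\to\cdots.
\]
The map $\Phi$ is a semilinear automorphism of the finite-dimensional space $H^{q}(C)$, so it decreases $w$ by at most a constant. Let $(\zeta_{\nu})_{\nu}\in\mathcal{H}^{q}$ and $\xi_{0}\in H^{q}(C)$. The equation $\partial(\xi)=\zeta$ amounts to the recursion $\xi_{\nu+1}=\Phi(\xi_{\nu}-\zeta_{\nu})$, whose solution satisfies $w(\xi_{\nu})\geqslant-cp^{\nu}-c'\nu$ for suitable constants. Hence $\partial$ is surjective on each $\mathcal{H}^{q}$, and $\xi\mapsto\xi_{0}$ identifies its kernel with $H^{q}(C)$. The resulting isomorphism $H^{q}(C^{\bd})\to H^{q}(C)$ is the one induced by the inclusion.
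\end{proof}

\section{The comparison theorem}

We reduce to the affine space by pushing forward along finite \'etale morphisms, a method used by Kedlaya in \cite{Ked06}. It is at this step that coefficients are needed, even when one is only interested in the constant case.

For a finite \'etale morphism $\pi$, the pullback of overconvergent $F$-isocrystals has a right adjoint $\pi_{*}$, which commutes with base change \cite[\S5]{Tsu}. On smooth affine varieties, it is the restriction of scalars along a finite \'etale morphism of dagger algebras lifting $\pi$. In particular, the pullback followed by the counit $\pi^{*}\pi_{*}\M\to\M$ identifies the rigid cohomology of $\pi_{*}\M$ with that of $\M$.

\begin{lemm}\label{pushforward}
Let $\pi\colon U=\Spec R\to\A^{n}$ be finite \'etale with $n\geqslant1$, and let $\M$ be an overconvergent $F$-isocrystal on $U$. The pullback and the counit induce an isomorphism:
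\[
\gamma\colon W\Omega(\pi_{*}\M)(\A^{n})\to W\Omega(\M)(U),
\]
which restricts to isomorphisms on $W^{\lin}\Omega$ and on $W^{\bd}\Omega$.
\end{lemm}

\begin{proof}
Let $\pi'\colon U'=\Spec R'\to\A^{n}$ be a connected finite \'etale cover which splits $\pi$, and let $\tau$ run through the $\A^{n}$-morphisms $U'\to U$. By base change, we have an isomorphism:
\begin{equation}\label{split}
\pi'^{*}\pi_{*}\M\cong\bigoplus_{\tau}\tau^{*}\M.
\end{equation}
The $P$-module $R'$ is free by the Quillen--Suslin theorem. By proposition \ref{etale}, the $W(P)$-module $W(R')$ is finite free, and $W(R')\otimes_{W(P)}W\Omega_{R}=\prod_{\tau}W\Omega_{R'}$. After extending the scalars to $W(R')$, the map $\gamma$ becomes the isomorphism induced by \eqref{split}. So $\gamma$ is bijective.

By functoriality, $\gamma$ preserves linear growth and boundedness. Conversely, assume that $\gamma(v)$ has one of these properties. Then so do the $\tau^{*}\gamma(v)$, and hence so does $\pi'^{*}v$ by \eqref{split}. We conclude by applying the second part of proposition \ref{valuative}, for the extension $\operatorname{Frac}(R')$, to the coordinates of $v$ or to those of all the $\Phi^{\nu}v$.
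\end{proof}

We shall say that an affine variety is \textbf{small} if it has an \'etale morphism to some $\A^{n}$. It then has a finite \'etale morphism to $\A^{n}$, by a result of Achinger \cite[proposition 5.2]{Ach}. The small open subsets of a smooth variety form a basis of its topology, which is stable under intersection.

\begin{thrm}\label{main}
Let $X$ be a smooth variety, and let $\M$ be an overconvergent $F$-isocrystal on $X$. There is an isomorphism, functorial in $X$ and $\M$ and compatible with the Frobenius:
\[
H^{*}_{\rig}(X,\M)\cong H^{*}(X,W^{\bd}\Omega(\M)).
\]
In particular, $H^{*}_{\rig}(X)\cong H^{*}(X,W^{\bd}\Omega_{X})_{\Q}$. When $X$ is affine, the right-hand sides are computed by the complexes of global sections.
\end{thrm}

\begin{proof}
We may assume that $X$ is connected of dimension $n\geqslant1$, the case $n=0$ being clear. For a small open subset $U$, consider \eqref{comparison} and the inclusion:
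\begin{equation}\label{zigzag}
R\Gamma_{\rig}(U,\M)\longrightarrow W^{\lin}\Omega(\M)(U)\longleftarrow W^{\bd}\Omega(\M)(U).
\end{equation}
Choose a finite \'etale morphism $\pi\colon U\to\A^{n}$. By functoriality and lemma \ref{pushforward}, this diagram is quasi-isomorphic to the analogous one for $\pi_{*}\M$ on $\A^{n}$. So both arrows are quasi-isomorphisms, by proposition \ref{linear} and theorem \ref{affinespace}.

Cover $X$ by finitely many small open subsets $U_{i}$, and choose generators for each of them. As $X$ is separated, the concatenation of the families indexed by $I=(i_{0},\ldots,i_{m})$ generates the ring of $U_{I}\coloneqq U_{i_{0}}\cap\cdots\cap U_{i_{m}}$. With these generators, the face maps are given by projections of frames, which commute with $\sigma$ and $\theta$. So the diagrams \eqref{zigzag} for the $U_{I}$ assemble into two quasi-isomorphisms between total \v{C}ech complexes. The left one computes $H^{*}_{\rig}(X,\M)$ by Zariski descent \cite{CT}. The right one computes $H^{*}(X,W^{\bd}\Omega(\M))$ by proposition \ref{acyclic}.

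Two choices of coverings and generators are compared through their union. For a morphism $X'\to X$, one takes a covering of $X'$ refining the preimage of that of $X$, and generators containing the pullbacks of the given ones. This proves the independence of the choices and the functoriality. The last statement follows from proposition \ref{acyclic} again.
\end{proof}

Before inverting $p$, the bounded complex also recovers crystalline cohomology.

\begin{prop}\label{integral}
Let $X$ be a smooth variety. For all $s\geqslant1$, the morphism $W^{\bd}\Omega_{X}/p^{s}\to W_{s}\Omega_{X}$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
The morphism $W\Omega_{X}/p^{s}\to W_{s}\Omega_{X}$ is a quasi-isomorphism \cite[I. 3.17]{Ill}, and neither $W^{\bd}\Omega_{X}$ nor $W\Omega_{X}$ has $p$-torsion. So we may assume that $s=1$. It is enough to consider sections over a finite \'etale $P$-algebra $R$ with basis $(s_{j})$, where $n\geqslant1$. Let $\Lambda_{R}\subset W\Omega_{R}$ and $\Lambda_{P}\subset W\Omega_{P}$ be the subalgebras of the forms of linear growth.

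We claim that $\Lambda_{R}=\bigoplus_{j}[s_{j}]\Lambda_{P}$. With the notations of the proof of lemma \ref{pushforward}, the matrix $\Delta\coloneqq([\tau^{*}s_{j}])_{\tau,j}$ has determinant $[\epsilon](1-z)$, where $\epsilon$ is a unit of $R'$ and $z\in V(W(R'))$ is bounded. We have $z^{2}=pz'$ with $z'$ bounded, so $(1-z)^{-1}=(1+z)\sum_{i}p^{i}z'^{i}$ has linear growth, and so does $\Delta^{-1}$. If $\sum_{j}[s_{j}]\omega_{j}\in\Lambda_{R}$ with $\omega_{j}\in W\Omega_{P}$, the $\omega_{j}$ thus have linear growth on $U'$. They belong to $\Lambda_{P}$ by proposition \ref{valuative}, which proves the claim.

By \eqref{defw}, each element of $\Lambda_{P}$ is congruent modulo $p\Lambda_{P}$ to a bounded form. Hence $W^{\bd}\Omega_{R}/p\to\Lambda_{R}/p$ is surjective. It is injective by lemma \ref{filtration}.

The surjection $\Lambda^{0}_{R}/p\to R$ is a morphism of $P$-algebras through $x_{i}\mapsto[x_{i}]$, and its kernel has square zero. As $R$ is \'etale over $P$, it has a section. The images of the $s_{j}$ are again a basis over $\Lambda^{0}_{P}/p$, because the transition matrix is the identity modulo a nilpotent ideal. Therefore:
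\[
\Lambda_{R}/p=R\otimes_{P}\Lambda_{P}/p,
\]
and the differential is the one given by the natural connection of the $P$-module $R$. The part of integral weights is $\Omega_{R}$, and it maps isomorphically onto $W_{1}\Omega_{R}$. On the other weights, we use the homotopies of proposition \ref{linear} modulo $p$. The second term of \eqref{homotopy} vanishes because $u(a)\geqslant1$, and the first one is invertible. So this part is acyclic.
\end{proof}

We end with the complement of a divisor. A line bundle $\mathcal{L}$ has a Teichm\"uller lift $[\mathcal{L}]$, obtained by lifting its transition functions. It is an invertible module over $W^{\bd}\Omega^{0}$, by which we can twist both $W^{\bd}\Omega^{q}$ and $W\Omega^{q}$. The vanishing argument in the next proof is of the same kind as those of Tanaka \cite{Tan}.

\begin{prop}\label{projective}
Let $Y$ be a smooth projective variety, and let $\mathcal{L}$ be a line bundle on $Y$. For all $j,q\in\N$, the inclusion induces an isomorphism:
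\[
H^{j}(Y,W^{\bd}\Omega^{q}_{Y}\otimes[\mathcal{L}])\cong H^{j}(Y,W\Omega^{q}_{Y}\otimes[\mathcal{L}]).
\]
\end{prop}

\begin{proof}
Denote these two sheaves by $\mathcal{F}^{\bd}\subset\mathcal{F}$. Every test point of $Y$ extends to $\Spec O$, so the statement holds for $j=0$ and every $\mathcal{L}$.

Choose an ample line bundle and finitely many sections $f_{i}$ of it, such that the affine open subsets $Y_{f_{i}}$ cover $Y$ and trivialise $\mathcal{L}$. Locally, one of the $[f_{i}]$ is invertible. So $\mathcal{F}^{\bd}$ and $\mathcal{F}$ have finite \v{C}ech resolutions by their localisations at the products of the $[f_{i}]$. Let $f$ be a nonempty product of the $f_{i}$, which is a section of an ample line bundle $\mathcal{N}$. It is enough to compare the cohomology of $\mathcal{F}^{\bd}[1/[f]]$ with that of $\mathcal{F}[1/[f]]=\varinjlim_{m}\mathcal{F}\otimes[\mathcal{N}^{m}]$. They have the same global sections by the case $j=0$, and the first one is acyclic by proposition \ref{acyclic}. It remains to see that $W\Omega^{q}_{Y}\otimes[\mathcal{A}]$ is acyclic for $\mathcal{A}\coloneqq\mathcal{L}\otimes\mathcal{N}^{m}$ and $m$ large enough.

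Consider the class of the coherent sheaves $\mathcal{G}$ such that $\mathcal{G}\otimes\mathcal{A}^{p^{e}}$ is acyclic for all $e\in\N$. For $m$ large enough, it contains all the $\Omega^{i}_{Y}$ by Fujita's vanishing theorem \cite{Fuj}. It is stable under $F_{*}$, extensions and cokernels of injections. The exact sequences:
\[
0\to B^{i}_{1}\to Z^{i}_{1}\to\Omega^{i}_{Y}\to0,\qquad0\to Z^{i}_{1}\to F_{*}\Omega^{i}_{Y}\to B^{i+1}_{1}\to0
\]
show by induction on $i$ that it contains the $B^{i}_{1}$. It then contains $B^{i}_{s}$, which is an iterated extension of Frobenius direct images of $B^{i}_{1}$, and $Z^{i}_{s}$, which is an extension of $\Omega^{i}_{Y}$ by $B^{i}_{s}$. So it contains the outer terms of \eqref{grfil}. It follows that the sheaves $W_{s}\Omega^{q}_{Y}\otimes[\mathcal{A}]$ are acyclic, with surjective transition maps on global sections. Their limit is therefore acyclic.
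\end{proof}

\begin{coro}\label{divisor}
Let $Y$ be a smooth projective variety, and let $D$ be an effective divisor on $Y$. Put $W\Omega_{Y}(*D)\coloneqq\varinjlim_{m}W\Omega_{Y}\otimes[\mathcal{O}(mD)]$. Then:
\[
H^{*}_{\rig}(Y\smallsetminus D)\cong H^{*}(Y,W\Omega_{Y}(*D))_{\Q}.
\]
When $Y\smallsetminus D$ is affine, this is the cohomology of the complex $\Gamma(Y,W\Omega_{Y}(*D))_{\Q}$.
\end{coro}

\begin{proof}
Let $\jmath$ be the inclusion of $X\coloneqq Y\smallsetminus D$. By proposition \ref{acyclic}, we have:
\[
R\jmath_{*}W^{\bd}\Omega^{q}_{X}=\varinjlim_{m}W^{\bd}\Omega^{q}_{Y}\otimes[\mathcal{O}(mD)].
\]
Cohomology on $Y$ commutes with filtered colimits. So by proposition \ref{projective}, the inclusion of complexes $\jmath_{*}W^{\bd}\Omega_{X}\subset W\Omega_{Y}(*D)$ induces an isomorphism on the cohomology of each term, hence on hypercohomology. We conclude with theorem \ref{main}.
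\end{proof}

\end{document}
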